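\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cth}{cth}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{\bf On the integral formula for the function $\omega$\\ of the XXZ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Boos and G\"ohmann expressed the two-site correlation function $\omega$ of
the XXZ chain with disorder parameter through the solution of a linear
integral equation, and identified it with the function introduced by Jimbo,
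Miwa and Smirnov. Their derivation passes through the determinant formula for
scalar products, a multiple integral for the density matrix, and the
factorization of that integral. We prove both statements using only the
Yang-Baxter algebra and the residue theorem. A Bethe vector is the upper
component of a two-component vector on which the monodromy matrix acts by a
shift of the spectral parameter. A matrix element of the lower component
satisfies an inhomogeneous Baxter equation whose right hand side is a two-site
correlation function. The integral equation, the formula for $\omega$ and the
normalization conditions are all read off from this one equation.
\end{abstract}

\section{Introduction}

The first general formulae for the static correlation functions of the XXZ
chain were multiple integrals. They were found for the ground state
\cite{JMMN,KMT} and later for finite temperature \cite{GKS}. Boos and Korepin
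noticed that such integrals reduce to sums of products of single integrals
\cite{BK}. The explanation came with the fermionic basis of quasi-local
operators \cite{HGS2}, whose construction requires a disorder parameter
$\alpha$. Jimbo, Miwa and Smirnov \cite{JMS} proved that in this basis all
expectation values are given by two functions. One is a ratio $\rho$ of
transfer matrix eigenvalues. The other, $\omega$, is fixed by its singular part
and by a set of normalization conditions.

Boos and G\"ohmann \cite{BG} computed $\omega$ from the two-site density
matrix. They expressed it through the solution of a linear integral equation,
which is the form needed for the Trotter limit and for the scaling limit
\cite{HGS4}, and proved that the result is the function of \cite{JMS}. Their
proof has three stages. A multiple integral for the density matrix is derived
from the action of a string of monodromy matrix elements on a Bethe vector,
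Slavnov's formula \cite{Slavnov} and the extraction of a Cauchy determinant.
The double integrals are then factorized. Finally the resulting single integral
is continued analytically in order to check the conditions of \cite{JMS}.

The last stage was later made independent of the multiple integral by means of
a dressed charge function \cite{BG10}, and $\omega$ was written as the image of
a master function under difference operators \cite{BG12}. On that route the
connection with the density matrix is supplied by the main theorem of
\cite{JMS}. For $\alpha=0$ one can obtain the two-site function by perturbing
an eigenvalue of an enlarged transfer matrix \cite{AK,Pozsgay}, and there is
now an elementary approach to factorization through conserved currents
\cite{Fukai}. These arguments concern expectation values in a single
eigenstate, whereas for $\alpha\ne0$ the left and right states belong to
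different transfer matrices.

Here we prove the theorem of \cite{BG} directly, for general $\alpha$. We
define a function $S$ as one matrix element and show, with four commutation
relations, that it satisfies an inhomogeneous Baxter equation. Everything else
follows from this equation. No determinant or multiple integral occurs, and
from \cite{JMS} we take only the properties that define the function to be
compared.

Three ideas are borrowed. The vector that we use is a Bethe vector of the
composite model of Izergin and Korepin \cite{IK}, one of the two parts being a
single site. Letting a transfer matrix act once to the left and once to the
right, in order to get linear equations for scalar products, is the method of
Belliard and Slavnov \cite{BS}. The difference operator $H$ of
section~\ref{sec:jms}, and the idea of writing $\omega$ as an image under $H$,
are from \cite{BG12}. What we add is the observation that the Baxter equation
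for $S$ has the required correlation function as its right hand side.

Section~\ref{sec:def} contains the definitions and the theorem.
Section~\ref{sec:vec} states the difference equation for the Bethe vector,
which is derived in the appendix. In section~\ref{sec:one} we introduce $S$,
and in section~\ref{sec:two} we obtain its Baxter equation. The two parts of
the theorem are deduced in sections \ref{sec:om} and \ref{sec:jms}.

\section{Two-site density matrix and integral equation}\label{sec:def}

Let $N=2M$, $q=\re^\eta$ with $\sh\eta\neq0$, and $y=q^\alpha$. We use the
six-vertex $R$-matrix
\[
R(\lambda)=\begin{pmatrix}
\sh(\lambda+\eta)&0&0&0\\ 0&\sh\lambda&\sh\eta&0\\
0&\sh\eta&\sh\lambda&0\\ 0&0&0&\sh(\lambda+\eta)\end{pmatrix}.
\]
It differs from that of \cite{BG} by a scalar factor, which cancels in all
ratios below. The twisted monodromy matrix with inhomogeneities $\beta_j$,
\[
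T_a(\lambda)=R_{aN}(\lambda-\beta_N)\cdots R_{a1}(\lambda-\beta_1)\,
q^{\kappa\sigma^z_a}
=\begin{pmatrix}A(\lambda)&B(\lambda)\\C(\lambda)&D(\lambda)\end{pmatrix}_a ,
\]
is entire in $\lambda$ and satisfies
\begin{equation}\label{yba}
R_{ab}(\lambda-\mu)T_a(\lambda)T_b(\mu)
=T_b(\mu)T_a(\lambda)R_{ab}(\lambda-\mu).
\end{equation}
The state $\ket0$ with all spins up is annihilated by $C$. It is an
eigenvector of $A$ and $D$ with eigenvalues
\[
a(\lambda)=q^{\kappa}\prod_{j=1}^N\sh(\lambda-\beta_j+\eta),\qquad
d(\lambda)=q^{-\kappa}\prod_{j=1}^N\sh(\lambda-\beta_j).
\]

Let $\ket\kappa=B(\lambda_1)\cdots B(\lambda_M)\ket0$ be a Bethe eigenvector of
$A+D$. Its eigenvalue $\Lambda$ and the function
$Q(\lambda)=\prod_{j=1}^M\sh(\lambda-\lambda_j)$ are related by Baxter's
equation
\begin{equation}\label{tq}
\Lambda(\lambda)Q(\lambda)=a(\lambda)Q(\lambda-\eta)+d(\lambda)Q(\lambda+\eta).
\end{equation}
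Let $\bra{\kappa+\alpha}$ be a left Bethe eigenvector of $yA+y^{-1}D$, the
transfer matrix with twist $\kappa+\alpha$. Its eigenvalue $\Lambda_\alpha$
satisfies \eqref{tq} with $ya$, $y^{-1}d$ in place of $a$, $d$ and with its own
$M$ Bethe roots. We set
\[
\rho=\frac{\Lambda_\alpha}{\Lambda},\qquad
\fa(\lambda)=\frac{d(\lambda)Q(\lambda+\eta)}{a(\lambda)Q(\lambda-\eta)},\qquad
u=\frac1{1+\fa},\qquad \bar u=1-u .
\]
Thus $u$ and $\bar u$ are the two terms on the right of \eqref{tq}, divided by
$\Lambda Q$.

Let $\cC$ be a positively oriented simple closed contour, and let $\Omega$ be
the closed region bounded by it. We assume the following.
\begin{itemize}
\item[(A1)] The $\lambda_j$ are distinct, and the two eigenvectors are not
orthogonal. We normalize $\langle\kappa+\alpha|\kappa\rangle=1$.
\item[(A2)] Both sets of Bethe roots lie inside $\cC$, and $\Lambda$,
$\Lambda_\alpha$ have no zeros in $\Omega$.
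\item[(A3)] For $\lambda,\mu\in\Omega$ we have $\sh(\lambda-\mu\pm\eta)\ne0$,
and $\sh(\lambda-\mu)=0$ only if $\lambda=\mu$.
\end{itemize}
These are the standing assumptions of \cite{BG}, where the states are the
dominant ones of the finite temperature or the finite length problem and $\cC$
is the canonical contour. By (A2), $\rho$ is holomorphic and non-zero in
$\Omega$, and $1+\fa$ vanishes there only at the Bethe roots. By (A3), the
kernel introduced below is regular. We shall not use that the states are
dominant.

Take two spectral parameters $\nu_1,\nu_2$ and put $x=\nu_1-\nu_2$,
$\xi=\re^x$, $\rho_i=\rho(\nu_i)$, $u_i=u(\nu_i)$ and
\[
c=\cth x,\qquad c_\pm=\cth(x\pm\eta),\qquad s_\pm=\frac1{\sh(x\pm\eta)} .
\]
For any other function $f$ of $\nu_1$ we write likewise $f_\pm=f(\nu_1\pm\eta)$,
and $\Delta f=f_+-f_-$. The entries of the \emph{normalized} matrix
$T_i=T(\nu_i)/\Lambda(\nu_i)$ are denoted $A_i,B_i,C_i,D_i$. With
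$\langle X\rangle=\bra{\kappa+\alpha}X\ket\kappa$, the two-site density matrix
is the $4\times4$ matrix $\mathcal D=\langle T_1\otimes T_2\rangle$. The
function $\omega$ is defined in \cite{BG} by
\begin{equation}\label{defom}
\omega=-\xi^\alpha\tr(\mathcal D\,Y),
\end{equation}
where $\xi^\alpha Y$ is the two-site operator $\mathbf c^*\mathbf b^*(1)$ of
the fermionic basis. We need only its explicit form, which in our notation is
\begin{align}
Y={}&-\tfrac12K_\alpha(x)\,\sigma^z\otimes\sigma^z
+\tfrac14(y-y^{-1})(c_+-c_-)(I\otimes\sigma^z-\sigma^z\otimes I)\notag\\
&+(ys_+-y^{-1}s_-)(\sigma^+\otimes\sigma^-+\sigma^-\otimes\sigma^+)\notag\\
&+\tfrac12(y-y^{-1})(s_++s_-)(\sigma^+\otimes\sigma^--\sigma^-\otimes\sigma^+),
\label{defY}
\end{align}
with $K_\alpha(\lambda)=y^{-1}\cth(\lambda-\eta)-y\cth(\lambda+\eta)$.

For $\nu_1,\nu_2$ inside $\cC$ consider the measure
$\rd m(\mu)=u(\mu)\,\rd\mu/(2\pi\ri\,\rho(\mu))$, the linear integral equation
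\begin{equation}\label{lie}
G(\lambda)=y^{-1}\cth(\lambda-\nu_2-\eta)-\rho_2\cth(\lambda-\nu_2)
+\int_\cC\rd m(\mu)\,K_\alpha(\lambda-\mu)G(\mu),\qquad\lambda\in\Omega,
\end{equation}
and the integral
\begin{equation}\label{defPsi}
\Psi=\int_\cC\rd m(\mu)\,G(\mu)
\bigl(y\cth(\mu-\nu_1-\eta)-\rho_1\cth(\mu-\nu_1)\bigr).
\end{equation}
Finally let $\psi=\frac12\xi^\alpha\cth x$.

\begin{theorem}[Boos and G\"ohmann]\leavevmode
\begin{enumerate}
\item[\rm(i)] Equation \eqref{lie} has a solution $G$, and with this solution
\begin{equation}\label{main}
\omega=2\xi^\alpha\Psi-\Delta\psi+2(\rho_1-\rho_2)\psi .
\end{equation}
\item[\rm(ii)] The function $\omega$ coincides with the function defined by
Jimbo, Miwa and Smirnov.
\end{enumerate}
\end{theorem}

In \cite{BG} the function $G$ is defined as \emph{the} solution of \eqref{lie},
so unique solvability is presupposed. In that case it is the solution which we
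construct. The definition referred to in (ii) is recalled in
section~\ref{sec:jms}.

\section{A difference equation for the Bethe vector}\label{sec:vec}

The only property of $\ket\kappa$ that we need is proved in
appendix~\ref{app}. There is a vector-valued function $v(\nu)$, a linear
combination of $\re^{k\nu}$ with $k=1-M,3-M,\dots,M-1$, such that
\[
\Xi(\nu)=\begin{pmatrix}\ket\kappa\\h(\nu)\end{pmatrix},\qquad
h(\nu)=\frac{v(\nu)}{Q(\nu)},
\]
satisfies
\begin{equation}\label{shift}
T(\nu)\,\Xi(\nu)=\Lambda(\nu)u(\nu)\,\Xi(\nu-\eta),\qquad
\overline T(\nu)\,\Xi(\nu)=\Lambda(\nu)\bar u(\nu)\,\Xi(\nu+\eta).
\end{equation}
Here $\overline T=\bigl(\begin{smallmatrix}D&-B\\-C&A\end{smallmatrix}\bigr)$.
Written in components at $\nu=\nu_1$, with $h=h(\nu_1)$, these equations are
\begin{subequations}\label{comp}
\begin{align}
B_1h&=(u_1-A_1)\ket\kappa=(D_1-\bar u_1)\ket\kappa,\label{compB}\\
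A_1h&=\bar u_1h_++C_1\ket\kappa,\label{compA}\\
D_1h&=u_1h_--C_1\ket\kappa.\label{compD}
\end{align}
\end{subequations}
The first line is the familiar action of $A$ and $D$ on a Bethe vector, with
the unwanted terms collected in $B_1h$. The other two lines allow us to go on
computing without ever expanding $h$.

\section{One-site matrix elements and the function $S$}\label{sec:one}

The two eigenvalue equations are
\begin{equation}\label{eig}
(A_i+D_i)\ket\kappa=\ket\kappa,\qquad
\bra{\kappa+\alpha}(yA_i+y^{-1}D_i)=\rho_i\bra{\kappa+\alpha}.
\end{equation}
Setting $p_i=\langle A_i\rangle$ we get
\begin{equation}\label{onept}
\langle D_i\rangle=1-p_i,\qquad \rho_i=yp_i+y^{-1}(1-p_i).
\end{equation}
For fixed $\nu_2$ we define
\begin{equation}\label{defS}
S(\lambda)=-\frac{\bra{\kappa+\alpha}B_2\,h(\lambda)}{\sh(\lambda-\nu_2)}
-p_2\cth(\lambda-\nu_2).
\end{equation}
Since $h(\lambda+\ri\pi)=-h(\lambda)$, this function is $\ri\pi$-periodic.
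Modulo $\ri\pi$ it has no poles other than $\nu_2$ and the $\lambda_j$. The
first term decays at infinity, and its numerator at $\lambda=\nu_2$ is
$u_2-p_2$ by \eqref{compB}. Hence
\begin{equation}\label{propS}
\lim_{\operatorname{Re}\lambda\to\pm\infty}S(\lambda)=\mp p_2,\qquad
\operatorname*{res}_{\lambda=\nu_2}S(\lambda)=-u_2 ,
\end{equation}
the second formula holding if $Q(\nu_2)\neq0$.

Now let $\nu_2$ be inside $\cC$. The function
$\mu\mapsto S(\mu)\cth(\lambda-\mu)$ is $\ri\pi$-periodic and has the same
limit $p_2$ at both ends of the cylinder $\mathbb C/\ri\pi\mathbb Z$. So its
residues on the cylinder add up to zero. All poles of $S$ are inside $\cC$, and
therefore
\begin{equation}\label{cauchy}
\int_\cC\frac{\rd\mu}{2\pi\ri}\,S(\mu)\cth(\lambda-\mu)=
\begin{cases}
S(\lambda)&\text{if }\lambda\notin\Omega+\ri\pi\mathbb Z,\\
0&\text{if $\lambda$ is inside $\cC$.}
\end{cases}
\end{equation}

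\section{An inhomogeneous Baxter equation}\label{sec:two}

We abbreviate the four central entries of $\mathcal D$ as
\[
P=\langle A_1D_2\rangle,\qquad P'=\langle D_1A_2\rangle,\qquad
V=\langle C_1B_2\rangle,\qquad V'=\langle B_1C_2\rangle .
\]
By \eqref{eig} we have $\langle A_1A_2\rangle=p_1-P$ and
$y\langle A_1A_2\rangle+y^{-1}P'=\rho_1p_2$, so that
\begin{equation}\label{red}
yP-y^{-1}P'=yp_1-\rho_1p_2 .
\end{equation}
The following relations are entries of \eqref{yba}:
\begin{subequations}
\begin{align}
\sh(x+\eta)\,A_1B_2&=\sh x\;B_2A_1+\sh\eta\;A_2B_1,\label{e1}\\
\sh(x-\eta)\,D_1B_2&=\sh x\;B_2D_1-\sh\eta\;D_2B_1,\label{e2}\\
\sh x\;B_2C_1+\sh\eta\;A_2D_1&=\sh x\;C_1B_2+\sh\eta\;A_1D_2,\label{e3}\\
\sh x\;B_2C_1-\sh\eta\;D_2A_1&=\sh x\;C_1B_2-\sh\eta\;D_1A_2,\label{e4}\\
\sh\eta\;B_2C_1+\sh x\;A_2D_1&=\sh\eta\;B_1C_2+\sh x\;D_1A_2.\label{e5}
\end{align}
\end{subequations}
Their rows and columns are $({+}{+},{+}{-})$, $({+}{-},{-}{-})$,
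$({-}{+},{+}{-})$, $({+}{-},{-}{+})$ and $({-}{+},{-}{+})$, with $\nu_1$ and
$\nu_2$ interchanged in the second and the fourth. The last one is needed only
in the next section.

Apply \eqref{e1} and \eqref{e2} to $h$ and insert \eqref{comp}. For $B_1h$ use
the second expression of \eqref{compB} in \eqref{e1} and the first one in
\eqref{e2}. The left hand sides of \eqref{e3} and \eqref{e4} then appear, and
we obtain
\begin{align*}
\sh(x+\eta)A_1B_2h&=\bar u_1\bigl(\sh x\;B_2h_+-\sh\eta\;A_2\ket\kappa\bigr)
+(\sh x\;C_1B_2+\sh\eta\;A_1D_2)\ket\kappa,\\
\sh(x-\eta)D_1B_2h&=u_1\bigl(\sh x\;B_2h_--\sh\eta\;D_2\ket\kappa\bigr)
-(\sh x\;C_1B_2-\sh\eta\;D_1A_2)\ket\kappa.
\end{align*}
Multiply these equations from the left by $s_\pm\bra{\kappa+\alpha}/\sh x$,
respectively. Since
\[
s_\pm\bra{\kappa+\alpha}B_2h_\pm=-S_\pm-p_2c_\pm,\qquad
\pm\frac{s_\pm\sh\eta}{\sh x}=c-c_\pm ,
\]
the result is
\begin{align*}
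\bra{\kappa+\alpha}A_1B_2h/\sh x
&=-\bar u_1(S_++cp_2)+s_+V+(c-c_+)P,\\
\bra{\kappa+\alpha}D_1B_2h/\sh x
&=-u_1\bigl(S_-+c_--c(1-p_2)\bigr)-s_-V-(c-c_-)P'.
\end{align*}
Add $y$ times the first line to $y^{-1}$ times the second. By \eqref{eig} the
left hand side becomes $-\rho_1(S+cp_2)$, where $S=S(\nu_1)$. After moving it
to the right, the coefficient of $c$ is
\[
\rho_1p_2-y\bar u_1p_2+y^{-1}u_1(1-p_2)+yP-y^{-1}P'=u_1\rho_2+y(p_1-p_2),
\]
by \eqref{onept} and \eqref{red}. We have thus proved
\begin{equation}\label{baxter}
\boxed{\;\rho_1S-y\bar u_1S_+-y^{-1}u_1(S_-+c_-)+u_1\rho_2c=E\;}
\end{equation}
where
\begin{equation}\label{defE}
E=y(c_+P-s_+V)-y^{-1}(c_-P'-s_-V)-y(p_1-p_2)c .
\end{equation}
This is an identity of meromorphic functions of $\nu_1$ and $\nu_2$. In terms
of $QS$ it is Baxter's equation for $\Lambda_\alpha$ with an inhomogeneous
term.

\section{The integral formula for $\omega$}\label{sec:om}

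Fix $\nu_2$ inside $\cC$. We claim that
\begin{equation}\label{defG}
G(\lambda)=y^{-1}\cth(\lambda-\nu_2-\eta)-\rho_2\cth(\lambda-\nu_2)
+y^{-1}S(\lambda-\eta)-yS(\lambda+\eta)
\end{equation}
solves \eqref{lie}, and that $\Psi=E$.

With this $G$, equation \eqref{baxter} reads $\rho_1S-yS_+-u_1G(\nu_1)=E$.
Renaming $\nu_1$ as $\mu$ we get
\begin{equation}\label{split}
\rd m(\mu)\,G(\mu)=\bigl(S(\mu)-r(\mu)\bigr)\frac{\rd\mu}{2\pi\ri},\qquad
r(\mu)=\frac{E(\mu)+yS(\mu+\eta)}{\rho(\mu)} .
\end{equation}
The function $r$ is holomorphic in $\Omega$. Indeed, $P$, $P'$, $V$, $p_1$ and
$1/\rho$ are holomorphic by (A2). The functions $c_\pm$, $s_\pm$ and
$S(\mu+\eta)$ are holomorphic by (A3). The pole of $c$ at $x=0$ is cancelled by
$p_1-p_2$.

For $\lambda\in\Omega$ the kernel $K_\alpha(\lambda-\mu)$ is holomorphic in
$\mu\in\Omega$. Hence $r$ drops out of the integral in \eqref{lie}, and
\eqref{cauchy} gives
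\[
\int_\cC\rd m(\mu)\,K_\alpha(\lambda-\mu)G(\mu)
=y^{-1}S(\lambda-\eta)-yS(\lambda+\eta).
\]
So \eqref{defG} solves \eqref{lie}. In \eqref{defPsi} the term $S$ of
\eqref{split} contributes $-yS_+$, again by \eqref{cauchy}. The term $-r$
contributes the residue $\rho_1r(\nu_1)=E+yS_+$. Therefore
\begin{equation}\label{PsiE}
\Psi=E .
\end{equation}

It remains to evaluate \eqref{defom}. Since $\tr\mathcal D=1$, the four
matrices in \eqref{defY} have the averages $1-2P-2P'$, $2(P'-P)$, $V+V'$ and
$V-V'$. Comparing the coefficients of $P$, $P'$, $V$, $V'$ with those in
\eqref{defE} we find
\begin{align}
\tr(\mathcal DY)={}&-\tfrac12K_\alpha(x)-2E-2y(p_1-p_2)c\notag\\
&+\tfrac12(y+y^{-1})\bigl[(c_++c_-)(P-P')+(s_--s_+)(V-V')\bigr].\label{trace}
\end{align}
To compute the square bracket, eliminate $B_2C_1$ from \eqref{e3} and
\eqref{e5} and take the expectation value. As $A_1$ and $A_2$ commute,
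$\langle A_2D_1\rangle=P+p_2-p_1$, and we obtain
\[
\sh^2x\,(P-P')+\sh\eta\,\sh x\,(V-V')=(\sh^2x-\sh^2\eta)(p_1-p_2).
\]
Multiply by $2cs_+s_-$ and use $c_++c_-=s_+s_-\sh2x$,
$s_--s_+=2s_+s_-\sh\eta\ch x$ and $s_+s_-(\sh^2x-\sh^2\eta)=1$. This shows that
the bracket equals $2(p_1-p_2)c$. By \eqref{onept},
$(y-y^{-1})(p_1-p_2)=\rho_1-\rho_2$, so \eqref{trace} becomes
\begin{equation}\label{omE}
\xi^{-\alpha}\omega=2E+\tfrac12K_\alpha(x)+(\rho_1-\rho_2)c .
\end{equation}
Now $\xi^\alpha c=2\psi$ and $\xi^\alpha K_\alpha(x)=-2\Delta\psi$. Together
with \eqref{PsiE} this is \eqref{main}, and part (i) is proved. Note that
\eqref{omE}, like \eqref{baxter}, holds for all $\nu_1$ and $\nu_2$.

\section{Comparison with the function of Jimbo, Miwa and Smirnov}\label{sec:jms}

The function of \cite{JMS} is defined for generic parameters, and special
values, such as coinciding inhomogeneities, are understood as limits. So in
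this section we take $\nu_2$ generic, $q^{2(\alpha+k)}\ne1$ for
$k\in\mathbb Z$, and $\beta_j-\beta_k\not\equiv0,\pm\eta$ modulo $\ri\pi$ for
$j\neq k$.

Let $\chi(x)$ be the primitive of $\psi$, $\Delta\chi=\psi$. Of its expansion
at $\xi=0$ we need only the leading term $\chi\sim\chi_0\xi^\alpha$, where
$2\chi_0(y-y^{-1})=-1$. Let
$\overline D_if=f(\nu_i+\eta)+f(\nu_i-\eta)-2\rho_if$, and put
\[
w=\omega+\overline D_1\overline D_2\chi,\qquad
n(\nu)=\frac{a(\nu)d(\nu-\eta)}{\Lambda(\nu)\Lambda(\nu-\eta)}
=u(\nu)\bar u(\nu-\eta).
\]
The function (7.2) of \cite{JMS} is the unique function of $\nu_1$ with a
prescribed singular part and $N+1$ vanishing periods (see section 7 of
\cite{JMS} and the summary in section 3 of \cite{HGS4}). In our notation these
requirements are as follows.
\begin{itemize}
\item[(J1)] The function
\[
\Lambda(\nu_1)\Bigl[\xi^{-\alpha}\omega-y\bigl(2n(\nu_2)-\tfrac12\bigr)c_+
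+y^{-1}\bigl(2n(\nu_2+\eta)-\tfrac12\bigr)c_-\Bigr]
\]
is a linear combination of $\re^{k\nu_1}$, $k=-N,2-N,\dots,N$.
\item[(J2)] $w(\beta_j)+\rho(\beta_j)\,w(\beta_j-\eta)=0$ for $j=1,\dots,N$.
\item[(J3)] $\xi^{-\alpha}w\,\Lambda(\nu_1)/a(\nu_1)\to0$ as
$\operatorname{Re}\nu_1\to-\infty$.
\end{itemize}
Conditions (J2) and (J3) are the contour integrals (6.10) of \cite{JMS}
evaluated by residues, the form in which they are also used in \cite{BG}. The
$j$th contour encloses simple poles at $\beta_j$ and $\beta_j-\eta$, whose
residues combine into (J2) by Baxter's equation. The remaining contour
surrounds $\xi=0$ and gives (J3). We now verify the three conditions.

By \eqref{defom} and \eqref{defY}, the function
$\Lambda(\nu_1)\xi^{-\alpha}\omega$ is $\ri\pi$-periodic and grows at most like
$\re^{N|\operatorname{Re}\nu_1|}$. Its only singularities are simple poles at
$x=\mp\eta$. In \eqref{baxter} the terms with these poles are $-y\bar u_1S_+$
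and $-y^{-1}u_1(S_-+c_-)$. By \eqref{propS} their residues are $yn(\nu_2)$ and
$-y^{-1}n(\nu_2+\eta)$. Then \eqref{omE} shows that the function in (J1) is
entire. Periodicity and the bound on its growth imply (J1).

For the other two conditions introduce the operator
\[
Hf=\bar u_1f_++u_1f_--\rho_1f,\qquad\text{so that}\qquad
\overline D_1=2H+(2u_1-1)\Delta .
\]
Let $g=\overline D_2\chi=\chi_++\chi_--2\rho_2\chi$. Equations \eqref{baxter}
and \eqref{omE}, and the equation $\Delta\chi=\psi$, give
\begin{align*}
\omega&=-2H(\xi^\alpha S)-4u_1(\psi_--\rho_2\psi)-\Delta\psi
+2(\rho_1-\rho_2)\psi,\\
\overline D_1g&=2Hg+(2u_1-1)(\psi_++\psi_--2\rho_2\psi).
\end{align*}
In the sum of these two lines the terms with $\psi$ add up to
$2u_1\Delta\psi-2\psi_++2\rho_1\psi=-2H\psi$. Hence
\begin{equation}\label{wHf}
w=2Hf,\qquad f=g-\psi-\xi^\alpha S=2\chi_--2\rho_2\chi-\xi^\alpha S .
\end{equation}

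Let $\beta=\beta_j$. Since $d(\beta)=a(\beta-\eta)=0$, equation \eqref{tq}
gives
\[
\Lambda(\beta)Q(\beta)=a(\beta)Q(\beta-\eta),\qquad
\Lambda(\beta-\eta)Q(\beta-\eta)=d(\beta-\eta)Q(\beta).
\]
Here $a(\beta)d(\beta-\eta)\neq0$. If one of $Q(\beta)$, $Q(\beta-\eta)$
vanished, then both would, and this is excluded by (A2) and (A3). Therefore
$\Lambda(\beta)\Lambda(\beta-\eta)=a(\beta)d(\beta-\eta)$. The same argument
applies to $\Lambda_\alpha$ and gives the same value, so that
$\rho(\beta)\rho(\beta-\eta)=1$. As $Qf$ is regular at the points involved,
$\bar u_1f_+$ vanishes at $\nu_1=\beta$ and $u_1f_-$ vanishes at
$\nu_1=\beta-\eta$. Thus
\[
(Hf)(\beta)=f(\beta-\eta)-\rho(\beta)f(\beta),\qquad
(Hf)(\beta-\eta)=f(\beta)-\rho(\beta-\eta)f(\beta-\eta),
\]
and (J2) follows.

Finally, as $\operatorname{Re}\nu_1\to-\infty$, equations \eqref{wHf},
\eqref{propS} and \eqref{onept} give
\[
\xi^{-\alpha}f\;\longrightarrow\;2\chi_0(y^{-1}-\rho_2)-p_2
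=\frac{\rho_2-y^{-1}}{y-y^{-1}}-p_2=0 .
\]
The coefficients of the operator $(\Lambda/a)H$ stay bounded in this limit,
which proves (J3). This completes the proof of part (ii).

\section{Conclusions}

The description of $\omega$ found in \cite{BG} follows from the single identity
\eqref{baxter}. The right hand side of this identity is regular inside the
contour, which gives the integral equation. Its value is the function $\Psi$.
Up to explicit terms its left hand side is an image under $H$, which gives the
normalization conditions. The solution $G$ is obtained explicitly, through
\eqref{defS} and \eqref{defG}, and no matrix has to be inverted.

The argument applies equally to the finite temperature and the finite length
case, and to any other pair of Bethe states satisfying (A1)--(A3). As in
\cite{BG}, the Trotter number is kept finite, and the final formula contains it
only through $\fa$ and $\rho$. We have not rederived the multiple integral of
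\cite{BG} for segments of arbitrary length, since it is no longer needed for
the theorem. It would be interesting to know whether Bethe vectors with several
additional sites give a similarly direct access to the determinant formula of
\cite{JMS}.

\appendix
\section{Derivation of the difference equation}\label{app}

We add one site $0$ with inhomogeneity $\nu$ to the chain, at either end. The
upper right entries of $-T_a(\lambda)R_{a0}(\lambda-\nu)$ and of
$-R_{a0}(\lambda-\nu)T_a(\lambda)$, written as matrices on the site $0$, are
\begin{align*}
\cB(\lambda)&=\begin{pmatrix}\sh(\nu-\lambda)B(\lambda)&0\\
-\sh\eta\;A(\lambda)&\sh(\nu-\lambda-\eta)B(\lambda)\end{pmatrix},\\
\widetilde\cB(\lambda)&=\begin{pmatrix}\sh(\nu-\lambda-\eta)B(\lambda)&0\\
-\sh\eta\;D(\lambda)&\sh(\nu-\lambda)B(\lambda)\end{pmatrix}.
\end{align*}
Both enlarged monodromy matrices satisfy \eqref{yba}. Hence the $\cB(\lambda)$
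commute among themselves, and so do the $\widetilde\cB(\lambda)$. Define $v$
and $\tilde v$ by
\[
\prod_{j=1}^M\cB(\lambda_j)\begin{pmatrix}\ket0\\0\end{pmatrix}
=\begin{pmatrix}Q(\nu)\ket\kappa\\v(\nu)\end{pmatrix},\qquad
\prod_{j=1}^M\widetilde\cB(\lambda_j)\begin{pmatrix}\ket0\\0\end{pmatrix}
=\begin{pmatrix}Q(\nu-\eta)\ket\kappa\\\tilde v(\nu)\end{pmatrix}.
\]
Equation \eqref{yba} with $b=0$ says that
$T(\nu)\cB(\lambda)=\widetilde\cB(\lambda)T(\nu)$. Moreover $T(\nu)$ multiplies
the column $(\ket0,0)^t$ by $a(\nu)$. Therefore
\begin{equation}\label{inter}
T(\nu)\begin{pmatrix}Q(\nu)\ket\kappa\\v(\nu)\end{pmatrix}
=a(\nu)\begin{pmatrix}Q(\nu-\eta)\ket\kappa\\\tilde v(\nu)\end{pmatrix}.
\end{equation}

Each term of $v$ and $\tilde v$ contains $M-1$ factors
$\sh(\nu+\text{const})$. So both are linear combinations of $\re^{k\nu}$,
$k=1-M,3-M,\dots,M-1$, and are determined by their values at $M$ points that
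are distinct modulo $\ri\pi$. The upper row of $\cB(\lambda_j)$ vanishes at
$\nu=\lambda_j$, and that of $\widetilde\cB(\lambda_j)$ vanishes at
$\nu=\lambda_j+\eta$. Letting this factor act first, we read off
\[
v(\lambda_j)=a(\lambda_j)Q(\lambda_j-\eta)\prod_{k\ne j}B(\lambda_k)\ket0,\qquad
\tilde v(\lambda_j+\eta)
=-d(\lambda_j)Q(\lambda_j+\eta)\prod_{k\ne j}B(\lambda_k)\ket0 .
\]
These vectors agree by the Bethe equations, that is, by \eqref{tq} at
$\lambda=\lambda_j$. Hence $\tilde v(\nu)=v(\nu-\eta)$, and \eqref{inter}
divided by $Q(\nu)$ is the first equation \eqref{shift}.

For the second one we use the quantum determinant formula \cite{KBI},
\[
\overline T(\nu)\,T(\nu+\eta)=a(\nu+\eta)\,d(\nu)\cdot\mathrm{id}.
\]
It follows site by site from $\overline T=\sigma^yT^t\sigma^y$, from
$\sigma^y_aR^{t_a}(\lambda)\sigma^y_a=-R(-\lambda-\eta)$ and from
$R(-\lambda)R(\lambda)=\sh(\eta+\lambda)\sh(\eta-\lambda)$. Apply
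$\overline T(\nu)$ to the first equation \eqref{shift} taken at $\nu+\eta$.
This gives
\[
a(\nu+\eta)\,d(\nu)\,\Xi(\nu+\eta)
=a(\nu+\eta)\frac{Q(\nu)}{Q(\nu+\eta)}\;\overline T(\nu)\,\Xi(\nu),
\]
which is the second equation \eqref{shift}.

\end{document}
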